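# Stochastic Matroid $k$-Parity: A Tight $(4\pm o(1))/k$ Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In matroid $k$-parity, the elements of a matroid are grouped into weighted blocks of size $k$, and a set of blocks is feasible if its union is independent. This contains $k$-set packing and the intersection of $k$ matroids. In the stochastic version, each block is realized independently with probability $p$. A *sparsifier of degree $d$* is a union of $d$ feasible sets that is chosen before the realization and should contain a heavy feasible set of realized blocks.

We determine, asymptotically in $k$, the best approximation ratio achievable with a degree that does not depend on the instance. It is $(4\pm o(1))/k$. The union of $p^{-O_k(1)}\cdot O_k(1)$ sampled optimal solutions achieves this ratio for all matroids and all weights. No constant degree achieves more, even with adaptive queries and unit weights.

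For the special case of $k$ matroids, the earlier guarantees were $(1\pm o(1))/k$ [Yamaguchi and Maehara, SODA'18; Dughmi, Kalayci and Patel, ICALP'23].

## 1 Introduction

An instance of *stochastic matroid $k$-parity* consists of a matroid, a partition of its ground set into a family $E$ of *blocks* of size $k$, weights $w:E\to\mathbb R_{\ge0}$, and a probability $p\in(0,1]$. A set $S\subseteq E$ is *feasible* if the union of its blocks is independent. We write $\mu(X)$ for the largest weight of a feasible subset of $X\subseteq E$, and $r$ for the largest cardinality of a feasible set.

The *realization* $R\subseteq E$ contains each block independently with probability $p$. Without seeing $R$, we must choose a possibly random set $Q\subseteq E$ of blocks to query. There are two objectives:

1. The *ratio* $\mathbb E[\mu(Q\cap R)]/\mathbb E[\mu(R)]$ should be large.
2. $Q$ should be a union of $d$ feasible sets, where the *degree* $d$ depends only on $k$ and $p$. In particular, $|Q|\le dr$.

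The resource being limited is the number of queries. Computation is not restricted.

**Special cases.** Blocks with fewer than $k$ elements can be padded with coloops. A partition matroid then gives weighted $k$-set packing, and in particular weighted matching for $k=2$. A direct sum of $k$ matroids, with one copy of each element in each summand, gives the intersection of $k$ matroids. Matroid $k$-parity is the standard common generalization of these problems [14].

**Known bounds.** Blum et al. [7] introduced the model for matching and $k$-set packing. For unweighted $k$-set packing they gave polynomial-time algorithms with ratio close to $2/k$ adaptively, and about $4/k^2$ non-adaptively. For matching, ratio $1-\varepsilon$ is achievable in unweighted [5] and weighted [4] graphs; see [2, 3] for bounds on the degree.

Dughmi, Kalayci and Patel [9] asked which other packing problems can be sparsified effectively. Ratio $1-\varepsilon$ is known for a single matroid [9] and for knapsack and assignment constraints [8]. For $k$ arbitrary matroids, the guarantees in [9, 18] are asymptotically $1/k$, which is the ratio of the greedy algorithm.

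| Reference | Constraint | Ratio | Degree or rounds | Queries |
|---|---|---|---|---|
| Yamaguchi & Maehara [18] | $k$ matroids | $(1-\varepsilon)/k$ | grows with the instance | adaptive |
| Dughmi, Kalayci & Patel [9] | $k$ matroids | $(1-\varepsilon)/(k+\frac1{k+1})$ | $O_\varepsilon(1/p)$ | non-adaptive |
| **Theorem 1** | $k$-parity | $(4-o(1))/k$ | $\mathrm{poly}_k(1/p)$ | non-adaptive |
| **Theorem 2** | $k$-parity | at most $(4+o(1))/k$ | any constant | even adaptive |

*Table 1: Bounds for general matroids. The $o(1)$ terms vanish as $k\to\infty$.*

**Our contribution.** The main result improves the ratio by a factor of four, for the more general constraint.

> **Theorem 1 (Main result).** There is an absolute constant $C$, and for every $k$ a number $L=L(k)$, with the following property. Every weighted instance of stochastic matroid $k$-parity has a sparsifier of degree $O_k(p^{-L})$ and ratio at least $(4-Ck^{-1/3})/k$.

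The constant 4 cannot be improved. This holds even for *adaptive* algorithms, which query blocks one at a time and output a feasible set of blocks that were queried and found realized.

> **Theorem 2.** Let $k\ge6$ and $p\le k^{-3}$. For all $d,\delta>0$ there is a unit-weight instance on which every adaptive algorithm making at most $dr$ queries in expectation has ratio at most $2/\lfloor k/2\rfloor+\delta$.

The degree in Theorem 1 is a large polynomial in $1/p$, whereas that of [9] is linear. For $k$-parity, an exponent that grows with the accuracy is unavoidable.

**Theorem 3.** *Each of the following holds for a family of unit-weight instances, one for each $p$, with $r$ independent of $p$. The asymptotics are for $p\to0$.*

1. *For $k\ge2$, adaptive algorithms with $o(p^{-2})$ expected queries have ratio at most $1/k+o(1)$.*
2. *For $k\ge6$ and $m\ge2$, adaptive algorithms with $o(p^{-m})$ expected queries have ratio at most $(1-\frac1m)\cdot2/\lfloor k/2\rfloor+o(1)$.*

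**Remark 1.1.** Theorem 1 is an asymptotic statement, and we have not optimized $C$. Theorems 2 and 3 use the parity constraint. They do not apply to the intersection of $k$ matroids, for which we leave the optimal ratio open.

## 2 Technical Overview & the Challenge with General Matroids

We use the sampling algorithm of Behnezhad, Farhadi, Hajiaghayi and Reyhani [6], which takes the union of optimal solutions of independently simulated realizations. As in the matching analyses [4, 5, 6], a block is called *crucial* if it belongs to the optimum with non-negligible probability.

If crucial blocks carry a $4/k$ fraction of the optimum, they suffice on their own. Otherwise the samples give many disjoint feasible sets $Z_1,\dots,Z_T$ of nearly optimal average weight. The task is then to assemble one feasible set from their realized blocks.

**Challenge 1: Only small pieces of a solution are realized.** Committing to one block can force us to discard $k$ blocks from every $Z_j$, which leads to the ratio $1/k$. With enough samples we can afford to wait for a *piece*, that is, a constant number of realized blocks from the same $Z_i$. The blocks of a piece are compatible with each other, so they can share the damage they cause.

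To exploit this, we first give up a small set $K$ of candidates and then take the piece from inside $K$. Conflicts inside $K$ are thus paid for only once.

We measure damage with a quadratic potential in the style of Motzkin and Straus [16], using square roots of the weights (compare [11]). Consider unit weights, and suppose that giving up $K$ costs $a$ units of potential per unit of mass. We show that a typical block of $K$ then conflicts with mass at most $1-a$ outside $K$. If $K$ is chosen so that $a$ is essentially the largest such rate, each block of the piece costs at most $a(1-a)\le1/4$.

**Challenge 2: There is no conflict graph.** In a matroid, a dependency can involve many blocks, and committing to a block creates new pairwise conflicts. We therefore replace the adjacency matrix by the rank deficiency between subsets of $Z_i$ and subsets of $Z_j$. We then take its Lovász extension [15] in both arguments. The resulting form is not bilinear, but it is concave and homogeneous in each argument, and this is all that the proof uses.

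**Why 4 is the right constant.** Take a $(k/2)$-regular graph of large girth, and let the blocks be its edges in a huge number of colors. We construct a matroid in which two blocks conflict exactly when they meet at a vertex and have different colors.

Some color is entirely realized, but few queries will not reveal even one realized monochromatic cycle. The algorithm is therefore left with a forest, which contains at most a $4/k$ fraction of the edges.

Line graphs of high-girth graphs give the same constant for colorings with small monochromatic components [1]. It also appears in the hardness of independent set in claw-free graphs [13]. The ingredient needed here is a Vámos-type rank function that separates arbitrarily many colors with only $k/2$ elements per endpoint.

## 3 Basic Definitions and the Algorithm

### 3.1 General Notation

For $S\subseteq E$, let $w(S)=\sum_{e\in S}w_e$, and let $f(S)$ be the matroid rank of the union of the blocks in $S$. The function $f$ is integer-valued, monotone and submodular. Adding a block increases it by at most $k$, and $S$ is feasible if and only if $f(S)=k|S|$.

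We use three classical facts.

**Proposition 3.1** (Lovász [15]). *If $h:2^Z\to\mathbb R$ is supermodular and $h(\emptyset)=0$, then $\theta\mapsto\int_0^\infty h(\{e:\theta_e>s\})\,ds$ is concave and positively homogeneous on $\mathbb R_{\ge0}^Z$.*

**Proposition 3.2** (Helgason [12]; see [17, Section 44.6b]). *Let $f:2^E\to\mathbb Z$ be monotone and submodular, with $f(\emptyset)=0$ and $f(\{e\})\le k$ for all $e$. Then there is a matroid on $E\times[k]$ in which $S\times[k]$ has rank $f(S)$ for every $S\subseteq E$.*

**Proposition 3.3** (Erdős and Sachs [10]). *For all $c,\gamma\ge3$ there is a $c$-regular graph with girth at least $\gamma$ and at most $c^\gamma$ vertices.*

### 3.2 Stochastic Notation

For every $X\subseteq E$, fix a feasible set $M(X)\subseteq X$ of weight $\mu(X)$. Define
$$\mathrm{opt}=\mathbb E[\mu(R)],\qquad q_e=\Pr[e\in M(R)].$$
By linearity of expectation, $\mathrm{opt}=\sum_e q_ew_e$.

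### 3.3 The Algorithm

Set
$$\varepsilon=k^{-1/3},\qquad L=(k+1)^{\lceil1/\varepsilon\rceil},\qquad T=\lceil p^{-L}\rceil,\qquad d=\Big\lceil\frac T\varepsilon\ln\frac1\varepsilon\Big\rceil.$$
We prove Theorem 1 with $C=1800$. We may assume $\varepsilon\le1/450$, since otherwise the claimed ratio is negative.

> **Algorithm 1.** Draw independent realizations $R_1,\dots,R_d$ and return $Q=M(R_1)\cup\dots\cup M(R_d)$.

The degree of $Q$ is $d=O_k(p^{-L})$, as required. Note also that $d\ge T$.

## 4 The Analysis

The analysis rests on the following lemma, which is proved in Section 5.

**Lemma 4.1 (Extraction lemma).** *Let $Z_1,\dots,Z_T$ be fixed, pairwise disjoint feasible sets, and let $W=\frac1T\sum_iw(Z_i)$. Then*
$$\mathbb E\big[\mu\big(R\cap(Z_1\cup\dots\cup Z_T)\big)\big]\ge(1-441\varepsilon)\frac{4W}k.$$

*Proof of Theorem 1.* Call a block $e$ *crucial* if $q_e\ge\varepsilon/T$, and let $N$ be the set of the other blocks.

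Suppose first that $\sum_{e\notin N}q_ew_e\ge4\,\mathrm{opt}/k$. A crucial block is missing from $Q$ with probability at most $(1-\varepsilon/T)^d\le\varepsilon$. The set $M(R)\cap Q$ is feasible, and $Q$ is independent of $R$. Hence
$$\mathbb E[\mu(Q\cap R)]\ge\sum_{e\notin N}q_ew_e\Pr[e\in Q]\ge(1-\varepsilon)\frac{4\,\mathrm{opt}}k.$$

Otherwise, $\sum_{e\in N}q_ew_e\ge(1-4/k)\mathrm{opt}\ge(1-\varepsilon)\mathrm{opt}$. For $i\le T$, let $Z_i$ consist of the blocks of $M(R_i)\cap N$ that belong to no other $M(R_j)$ with $j\le T$. These sets are feasible, pairwise disjoint and contained in $Q$. Moreover,
$$\mathbb E[w(Z_i)]=\sum_{e\in N}w_eq_e(1-q_e)^{T-1}\ge(1-\varepsilon)^2\,\mathrm{opt}.$$
We apply Lemma 4.1 conditionally on $R_1,\dots,R_d$ and take expectations. This gives $\mathbb E[\mu(Q\cap R)]\ge(1-443\varepsilon)\cdot4\,\mathrm{opt}/k$. ∎

## 5 The Extraction Lemma

**Outline of the proof.** We grow a feasible set $S\subseteq R$ while shrinking the sets $Z_i$. Section 5.1 defines a potential that starts at about $W/k$ and ends at zero. Sections 5.2–5.4 find a piece $P$ whose addition costs about $w(P)/4$ in potential. Section 5.5 accounts for the pieces that turn out not to be realized.

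### 5.1 The Potential

A *state* consists of pairwise disjoint sets $S,Z_1,\dots,Z_T$ such that each $S\cup Z_i$ is feasible. Let $U=\bigcup_iZ_i$. For $A\subseteq Z_i$ and $A'\subseteq Z_j$, where $i=j$ is allowed, define
$$I_S(A,A')=k|S|+k|A|+k|A'|-f(S\cup A\cup A').$$

**Observation 5.1.** *$I_S$ is symmetric, and it is monotone and supermodular in each argument. Also, $0\le I_S(A,A')\le k\min\{|A|,|A'|\}$.*

*Proof.* Symmetry is clear. Supermodularity follows from the submodularity of $f$. Monotonicity holds because a block adds at most $k$ to $f$.

Since $S\cup A'$ is feasible, we have $I_S(\emptyset,A')=0$ and $f(S\cup A\cup A')\ge k|S|+k|A'|$. Thus $0\le I_S(A,A')\le k|A|$, and the other bound follows by symmetry. ∎

For $\theta\in\mathbb R_{\ge0}^U$, write $Z_i[\theta>s]=\{e\in Z_i:\theta_e>s\}$. For $\theta,\varphi\in\mathbb R_{\ge0}^U$, define
$$B(\theta,\varphi)=\frac1{T^2}\sum_{i,j=1}^T\int_0^\infty\!\!\int_0^\infty I_S\big(Z_i[\theta>s],\,Z_j[\varphi>t]\big)\,ds\,dt.$$
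The function $B$ is nonnegative, symmetric, monotone and continuous. By Proposition 3.1, it is concave and positively homogeneous in each argument separately. In particular,
$$B(\theta+\theta',\varphi)\ge B(\theta,\varphi)+B(\theta',\varphi).\tag{1}$$

For $K\subseteq U$ and a vector $x$, write $\langle x\rangle_K=\frac1T\sum_{e\in K}x_e$. Products of vectors are taken coordinatewise. Let $v_e=\sqrt{w_e}$ and $\lambda=\varepsilon k=\varepsilon^{-2}$, and define
$$F(\theta)=\langle2v\theta-\lambda\theta^2\rangle_U-B(\theta,\theta),\qquad\Phi=\max_{\theta\ge0}F(\theta).$$
The maximum exists because $F$ is continuous and tends to $-\infty$ as $\|\theta\|\to\infty$. We call $\Phi$ the *potential* of the state. It is zero when $U=\emptyset$.

Removing blocks from $U$ while keeping $S$ fixed has the same effect on $\Phi$ as forcing their coordinates to be zero.

**Claim 5.2.** *The initial state, with $S=\emptyset$, has $\Phi\ge W/((1+\varepsilon)k)$.*

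*Proof.* Let $\theta_{i,m}$ be the $m$-th largest coordinate of $\theta$ on $Z_i$, or zero if $m>|Z_i|$. Then $|Z_i[\theta>s]|\ge m$ exactly when $s<\theta_{i,m}$. By Observation 5.1, the double integral for the pair $(i,j)$ is at most
$$k\sum_{m\ge1}\theta_{i,m}\theta_{j,m}\le\frac k2\sum_{m\ge1}\big(\theta_{i,m}^2+\theta_{j,m}^2\big).$$
Hence $B(\theta,\theta)\le k\langle\theta^2\rangle_U$. For $\theta=v/(k+\lambda)$, this gives $F(\theta)\ge W/(k+\lambda)$. ∎

### 5.2 The Cost of Removing Blocks

In Sections 5.2–5.4, fix a state with $U\ne\emptyset$ and a maximizer $\theta$ of $F$ whose coordinates are all positive. Put
$$u=\max_{e\in U}v_e,\qquad\eta=u/\lambda=\varepsilon^2u.$$
Every coordinate satisfies $\theta_e\le v_e/\lambda\le\eta$. Indeed, lowering a larger coordinate to $v_e/\lambda$ would strictly increase the first term of $F$ and would not increase $B$.

For nonempty $K\subseteq U$, define
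$$\mathrm{mass}(K)=\langle\theta\rangle_K>0,\qquad\mathrm{loss}(K)=F(\theta)-F(\theta\mathbf 1_{U\setminus K})\ge0.$$
The *rate* of $K$ is $\mathrm{loss}(K)/\mathrm{mass}(K)$.

The next claim says that a set that is expensive to remove has few conflicts with the remaining blocks.

**Claim 5.3.** *Let $\alpha=\theta\mathbf 1_K$ and $\beta=\theta\mathbf 1_{U\setminus K}$. Then*
$$\mathrm{loss}(K)+B(\alpha,\beta)\le\langle v\theta\rangle_K.$$
*In particular, every rate is at most $u$.*

*Proof.* Let $\Delta=B(\theta,\theta)-B(\beta,\theta)$. For any $\varphi\ge0$, the function $t\mapsto B(\theta+t\alpha,\varphi)$ is concave on $[-1,\infty)$. So for $t>0$,
$$B(\theta+t\alpha,\varphi)\le B(\theta,\varphi)+t\big(B(\theta,\varphi)-B(\beta,\varphi)\big).$$
We apply this first with $\varphi=\theta+t\alpha$ and then with $\varphi=\theta$. By symmetry and continuity, as $t\downarrow0$,
$$B(\theta+t\alpha,\theta+t\alpha)\le B(\theta,\theta)+2t\Delta+o(t).$$
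Since $\theta$ maximizes $F$,
$$0\ge F(\theta+t\alpha)-F(\theta)\ge2t\big(\langle v\theta\rangle_K-\lambda\langle\theta^2\rangle_K-\Delta\big)-o(t).$$
Thus $\langle v\theta\rangle_K\le\lambda\langle\theta^2\rangle_K+\Delta$. Combining this with (1), we get
$$\begin{aligned}\mathrm{loss}(K)&=2\langle v\theta\rangle_K-\lambda\langle\theta^2\rangle_K-\Delta-\big(B(\theta,\beta)-B(\beta,\beta)\big)\\&\le\langle v\theta\rangle_K-B(\alpha,\beta).\end{aligned}$$
The bound on rates follows because $B\ge0$ and $v_e\le u$. ∎

### 5.3 Adding a Piece

Keep $K$, $\alpha$ and $\beta$ as above. For $P\subseteq K\cap Z_i$, define
$$\mathrm{cost}_K(P)=\frac1T\sum_{j=1}^T\int_0^\infty I_S\big(P,Z_j[\beta>t]\big)\,dt.$$

**Claim 5.4.** *If $K$ has rate $a$, then for some $i$ there is a nonempty $P\subseteq K\cap Z_i$ with*
$$\mathrm{mass}(K)+\mathrm{cost}_K(P)\le\sum_{e\in P}(v_e-a+\eta).\tag{2}$$

*Proof.* Choose $i\in[T]$ and $s\in[0,\eta)$ independently and uniformly, and let $P=Z_i[\alpha>s]$. Each $e\in K$ belongs to $P$ with probability $\theta_e/(T\eta)$. Also, $\mathbb E[\mathrm{cost}_K(P)]=B(\alpha,\beta)/\eta$. By Claim 5.3,
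$$\mathbb E\sum_{e\in P}(v_e-a+\eta)=\frac{\langle v\theta\rangle_K-\mathrm{loss}(K)}\eta+\mathrm{mass}(K)\ge\mathbb E[\mathrm{cost}_K(P)]+\mathrm{mass}(K).$$
So some outcome satisfies (2). That outcome is nonempty, because $\mathrm{mass}(K)>0$. ∎

**Claim 5.5.** *For every $P\subseteq K\cap Z_i$ there is a set $D\subseteq U\setminus K$ such that:*

1. *$|D\cap Z_j|\le k|P|$ for all $j$, and $\langle\theta\rangle_D\le\mathrm{cost}_K(P)$.*
2. *The sets $S\cup P$ and $Z_j\setminus(K\cup D)$, for $j\in[T]$, form a state.*
3. *This state has potential at least $\Phi-\mathrm{loss}(K\cup D)-\varepsilon u^2|P|$.*

*Proof.* Fix $j$, and list $Z_j\setminus K$ as $e_1,e_2,\dots$ in non-increasing order of $\theta$. Put $e_m$ in $D$ if
$$f(S\cup P\cup\{e_1,\dots,e_m\})-f(S\cup P\cup\{e_1,\dots,e_{m-1}\})<k.$$
The set $S\cup P$ is feasible, and $f$ is integer-valued. So every prefix $A$ of the list satisfies
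$$I_S(P,A)=k|A|-\big(f(S\cup P\cup A)-f(S\cup P)\big)\ge|A\cap D|.$$
Taking $A$ to be the whole list gives $|D\cap Z_j|\le k|P|$. Each set $Z_j[\beta>t]$ is also a prefix, so
$$\sum_{e\in D\cap Z_j}\theta_e=\int_0^\infty\big|D\cap Z_j[\beta>t]\big|\,dt\le\int_0^\infty I_S\big(P,Z_j[\beta>t]\big)\,dt.$$
Averaging over $j$ proves part 1.

Each listed block outside $D$ increases $f$ by $k$. By submodularity, it still does so when the blocks of $D$ are omitted from the list. This proves part 2.

For part 3, evaluate the objective of the new state at the restriction of $\theta$ to the remaining blocks. By the monotonicity of $f$,
$$I_{S\cup P}(A,A')\le I_S(A,A')+k|P|.$$
Both $I_{S\cup P}$ and $I_S$ vanish when an argument is empty, and level sets at heights at least $\eta$ are empty. Replacing $S$ by $S\cup P$ therefore increases $B$ by at most $k|P|\eta^2=\varepsilon u^2|P|$. ∎

### 5.4 Choosing the Set to Remove

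**Lemma 5.6.** *There are sets $\emptyset\ne P\subseteq X\subseteq U$ such that:*

1. *$|P|\le L$ and $w(P)\ge u^2|P|/36$.*
2. *The sets $S\cup P$ and $Z_j\setminus X$, for $j\in[T]$, form a state with potential at least $\Phi-(\frac14+108\varepsilon)\,w(P)$.*

*Proof.* For $\ell\ge1$, let $a_\ell$ be the largest rate of a nonempty set that has at most $(k+1)^\ell$ blocks in each $Z_j$. Then $0\le a_1\le a_2\le\dots\le u$.

In both cases below we choose a set $K$, take $P$ from Claim 5.4 and $D$ from Claim 5.5, and let $X=K\cup D$. If $K$ has rate $a$, the two claims give
$$\mathrm{mass}(X)\le\sum_{e\in P}(v_e-a+\eta).\tag{3}$$

*Case 1: $a_1\le u/5$.* Let $K=\{e\}$, where $v_e=u$. Then $P=\{e\}$ and $w(P)=u^2$, so part 1 holds. The set $X$ has at most $k+1$ blocks in each $Z_j$, so its rate is at most $u/5$. By (3), its mass is at most $u+\eta$. The potential thus drops by at most
$$\tfrac15(1+\varepsilon^2)u^2+\varepsilon u^2\le\tfrac14w(P).$$

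*Case 2: $a_1>u/5$.* Since all the $a_\ell$ lie in $[0,u]$, some $\ell\le\lceil1/\varepsilon\rceil$ satisfies $a_{\ell+1}\le a_\ell+\varepsilon u$. Write $a=a_\ell$ and $a'=a_{\ell+1}$, and let $K$ attain $a_\ell$. Then $|P|\le(k+1)^\ell\le L$.

The right side of (3) is positive. Hence the average of $v_e$ over $P$ is at least $a-\eta\ge u/6$. By convexity, $w(P)\ge u^2|P|/36$, which proves part 1.

The set $X$ has at most $(k+1)^\ell+k|P|\le(k+1)^{\ell+1}$ blocks in each $Z_j$. Its rate is therefore at most $a'$, and (3) yields
$$\begin{aligned}\mathrm{loss}(X)&\le\sum_{e\in P}\Big(a'(v_e-a')+a'(a'-a+\eta)\Big)\\&\le\sum_{e\in P}\Big(\frac{v_e^2}4+u(\varepsilon u+\varepsilon^2u)\Big)\\&\le\frac{w(P)}4+2\varepsilon u^2|P|.\end{aligned}$$
By Claim 5.5, the potential drops by at most $w(P)/4+3\varepsilon u^2|P|$. By part 1, this is at most $(\frac14+108\varepsilon)w(P)$. ∎

### 5.5 Putting Everything Together

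The following procedure is used only in the analysis. It starts from $S=\emptyset$ and the sets of Lemma 4.1, and it breaks all ties by a fixed rule.

> **Algorithm 2.** Repeat:
>
> 1. Take a maximizer $\theta$ of $F$, and remove from $U$ all blocks with $\theta_e=0$. If $U=\emptyset$, return $S$.
> 2. Take $P$ and $X$ from Lemma 5.6, and inspect whether $P\subseteq R$.
> 3. If $P\subseteq R$, add $P$ to $S$ and remove $X$ from $U$. Otherwise, remove only $P$ from $U$.

*Proof of Lemma 4.1.* Step 1 leaves the potential unchanged and provides a positive maximizer, as Lemma 5.6 requires. Every iteration removes at least one block. The procedure therefore ends after boundedly many iterations, with potential zero and a feasible set $S\subseteq R\cap\bigcup_iZ_i$.

Condition on the history up to the choice of $P$ in some iteration. Inspected blocks always leave $U$, so no block of $P$ has been inspected before. Hence $P\subseteq R$ with probability
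$$\pi=p^{|P|}\ge p^L\ge1/T,$$
and the expected increase of $w(S)$ is $\pi w(P)$.

If $P\subseteq R$, the potential drops by at most $(\frac14+108\varepsilon)w(P)$. Otherwise, by Claim 5.3 and part 1 of Lemma 5.6, it drops by at most
$$\mathrm{loss}(P)\le\langle v\theta\rangle_P\le\frac{\varepsilon^2u^2|P|}T\le36\varepsilon^2\pi w(P)\le\varepsilon\pi w(P).$$
So the expected drop is at most $\frac14+110\varepsilon$ times the expected increase of $w(S)$.

Summing over the iterations and using Claim 5.2, we conclude that
$$\mathbb E[w(S)]\ge\frac W{(1+\varepsilon)k\,(\frac14+110\varepsilon)}\ge(1-441\varepsilon)\frac{4W}k.\qquad∎$$

## 6 The Impossibility Results

### 6.1 A Rank Function That Separates Colors

**Lemma 6.1.** *Let $c\ge2$, and let a finite set $Y$ be partitioned into any number of color classes of size $c$. There is a monotone submodular function $g:2^Y\to\mathbb Z$ with $g(\emptyset)=0$ and $g(A)\le c|A|$ for all $A$. Equality holds if and only if $A$ is contained in a single color class.*

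*Proof.* For a set $A$ of size $n$, let $x(A)$ be the maximum of $\lceil n/2\rceil$ and the largest number of elements of $A$ that share a color. Define
$$g(A)=\begin{cases}cn-x(A)\,\big(n-x(A)\big)&\text{if }n\le2c,\\ c^2&\text{if }n\ge2c.\end{cases}$$
The two expressions agree at $n=2c$, where $x(A)=c$. Clearly $g(A)\le cn$. Equality holds exactly when $n\le2c$ and $x(A)=n$, that is, when $A$ uses at most one color.

It remains to examine the marginal values. Let $y\notin A$, and define:

- $j\le c-1$, the number of elements of $A$ with the color of $y$;
- $J=n-j$, the number of elements of $A$ with other colors;
- $j^*\le J$, the largest number of elements of $A$ that share one of those other colors, or $0$ if there are none.

We claim that
$$g(A\cup\{y\})-g(A)=\max\big\{0,\ c-\operatorname{median}(j^*,\lceil n/2\rceil,J)\big\}.\tag{4}$$

If $n\ge2c$, then $\lceil n/2\rceil$ and $J$ are both at least $c$, so both sides of (4) are zero.

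If $n<2c$, then $j^*$ and $\lceil n/2\rceil$ are both at most $c$, and so is the median. It suffices to check that adding $y$ increases the product $x(n-x)$ by the median. There are three cases.

- If $j\ge n/2$, the product goes from $jJ$ to $(j+1)J$. The increase is $J$, and $j^*\le J\le\lceil n/2\rceil$.
- If $j^*>n/2$, then $x=j^*$ both before and after. The increase is $j^*$, and $\lceil n/2\rceil\le j^*\le J$.
- Otherwise, the product goes from $\lfloor n^2/4\rfloor$ to $\lfloor(n+1)^2/4\rfloor$. The increase is $\lceil n/2\rceil$, and $j^*\le\lceil n/2\rceil\le J$.

This proves (4). For fixed $y$, each of $j^*$, $n$ and $J$ is non-decreasing as $A$ grows. So the marginal value in (4) is nonnegative and non-increasing, which means that $g$ is monotone and submodular. ∎

### 6.2 The Instances

Let $k\ge6$ and $c=\lfloor k/2\rfloor$. Let $H$ be a $c$-regular graph on $n$ vertices, and let $q$ be a number of colors. The blocks are the pairs in $E=E(H)\times[q]$, all of weight one.

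For a vertex $z$, let $E_z$ be the set of blocks whose edge contains $z$. It has exactly $c$ blocks of each color. Let $g_z$ be the function of Lemma 6.1 on $E_z$, and set
$$f(S)=(k-2c)|S|+\sum_{z\in V(H)}g_z(S\cap E_z).$$
Each block lies in two of the sets $E_z$, so $f(\{e\})=k$. By Proposition 3.2, $f$ defines a matroid $k$-parity instance.

**Observation 6.2.** *A set of blocks is feasible if and only if, at every vertex of $H$, all of its blocks have the same color. Thus a feasible set is a subgraph of $H$ whose connected components are monochromatic, and $r=cn/2$.*

Each color is entirely realized with probability $p^r$, independently of the others. By choosing $q$ large in terms of $H$ and $p$, we can make $\mathrm{opt}$ as close to $r$ as we wish.

To bound an adaptive algorithm, we give it extra information. Its first query to a block of some color *opens* that color, revealing the realization of all blocks of that color. The decision to open a color is independent of that color's realization. This gives the following observation.

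**Observation 6.3.** *Let $\xi$ be a nonnegative function of the realization of one color, the same function for every color. If the algorithm makes $N$ queries in expectation, then the expected sum of $\xi$ over the opened colors is at most $N\,\mathbb E[\xi]$.*

### 6.3 Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Take $H$ from Proposition 3.3, with girth at least $\gamma$ and $n\le c^\gamma$.

The graph $H$ has at most $nc^\ell$ cycles of length $\ell$. Since $p\le k^{-3}$, we have $cp\le c^{-2}$. The expected number of realized cycles in one color is therefore at most
$$\sum_{\ell\ge\gamma}n(cp)^\ell\le2nc^{-2\gamma}\le\frac2n.$$
By Observation 6.3, the opened colors contain at most $2dr/n=dc$ realized cycles in expectation.

Every cycle of the output is one of these cycles, by Observation 6.2. Deleting one edge from each leaves a forest, which has fewer than $n$ edges. So the expected size of the output is at most $n+dc$.

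Choose $q$ so that $\mathrm{opt}\ge(1-1/n)r$. Then the ratio is at most
$$\frac{n+dc}{(1-1/n)\,cn/2}.$$
This tends to $2/c$ as $\gamma$, and hence $n$, tends to infinity. ∎

*Proof of Theorem 3.* In both parts, choose the number of colors so that $\mathrm{opt}\ge(1-p)r$.

For part 1, let $f$ be the function $g$ of Lemma 6.1 with $c=k$. The feasible sets are the monochromatic sets, and $r=k$. Observation 6.3 applies unchanged. The probability that some opened color has two realized blocks is thus at most $Nk^2p^2=o(1)$. Outside this event, the output has at most one block.

For part 2, use the instance of Section 6.2 with a fixed graph $H$ of girth greater than $m$. The probability that some opened color has at least $m$ realized blocks is at most $N\binom rmp^m=o(1)$. Outside this event, every component of the output is a tree with at most $m-1$ edges. The output then has at most $(1-\frac1m)n=(1-\frac1m)\,2r/c$ blocks. ∎
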